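\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}{\par\noindent{\em Proof}.\ }{\hfill$\square$\par\medskip}
\newenvironment{Remark}{\par\noindent{\em Remark}.\ }{\par\medskip}

\def\B{{\bf B}}
\def\NG{{\bf N}}
\def\NR{{\bf NR}}
\def\PG{{\bf P}}
\def\ECG{{\bf ECG}}
\def\EF{{\bf EF}}
\def\EFM{{\bf EFM}}
\def\PF{{\bf PF}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\U{{\mathcal T}}
\def\D{{\mathcal D}}
\def\m{{\mathfrak m}}
\def\Eu{{\rm Eu}}

\begin{document}

\title{The Parallel Postulates between Playfair and Euclid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beeson proved that, with intuitionistic logic, Euclid's fifth postulate suffices for coordinates and arithmetic, is equivalent to the strong parallel postulate, and does not follow from Playfair's axiom. We obtain coordinates from the rectangle axiom alone, which is the weakest possible hypothesis. We then determine the implications, given Playfair's axiom, between all the uniquely solvable semialgebraic construction problems of constructive Euclidean geometry.

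For problems whose data range over an open set we give a complete classification. Each corresponds to a compact semialgebraic set, every such set occurs, and implication depends only on which Euclidean fields contain points of these sets. There are therefore infinitely many parallel postulates strictly between Playfair's and Euclid's. For example, Euclid's postulate restricted to interior angles in the ratio $1:(n-1)$ gives back the full postulate if and only if the regular $n$-gon is constructible with ruler and compass. We also characterize the classical problems of this kind that can be solved without case distinctions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The purposes of this paper}

For two thousand years geometers have proposed substitutes for Euclid's fifth postulate (Euclid 5). Substitutes that are equivalent with classical logic need not be so with intuitionistic logic, where a point said to exist must be constructed, and constructed without a division into cases. Beeson \cite{beeson} compared three of them. Euclid 5 says that two lines meet if a transversal makes interior angles less than two right angles. The strong parallel postulate requires only that the sum of the angles differ from two right angles. Playfair's axiom says that parallels are unique. Beeson showed that Euclid 5 yields coordinates in a Euclidean field, deduced that the first two statements are equivalent, and proved that the third is strictly weaker.

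Our first purpose is to construct coordinates without Euclid 5. We need only the rectangle axiom, which is weaker than Playfair's axiom even classically.

Our second and main purpose is to pass from three postulates to arbitrary ones. One might expect that every construction justified by Euclid 5 is either justified by Playfair's axiom already, or else gives Euclid 5 back. This is false. The special case of Euclid 5 in which one interior angle is six times the other does neither, because the regular heptagon is not constructible. We shall show that obstructions of this arithmetical kind govern the whole range between Playfair and Euclid, as long as the data can vary freely.

Our third purpose is to say which classical constructions are justified by Euclid 5 in the first place.

\subsection{What is a postulate?}

Write $\NG$ for neutral constructive geometry (\S\ref{sec:axioms}), $\PG$ for $\NG$ with Playfair's axiom, and $\ECG$ for $\NG$ with Euclid 5. A formula is {\em negative} if it contains neither $\exists$ nor $\lor$. A {\em Euclidean field} is an ordered field in which nonnegative elements are squares. Semialgebraic sets are understood to be defined over $\Q$, so such a set $S$ has a set of points $S(K)$ over every ordered field $K$.

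\begin{Definition}\label{def:postulate}
A {\bf problem} is a sentence
$$\varphi:\qquad \forall x\,\big(A(x)\rightarrow\exists y\,G(x,y)\big),$$
where $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_l)$ are lists of points, $A$ and $G$ are negative, and $A$ includes the condition $x_1\neq x_2$. It is a {\bf postulate} if
\begin{enumerate}
\item[(a)] in the planes $K^2$ over Euclidean fields, $A$ and $G$ define semialgebraic sets that do not depend on $K$, and the set $A_\varphi\subseteq\R^{2k}$ defined by $A$ is nonempty;
\item[(b)] for each $x\in A_\varphi$ exactly one real $y=f(x)$ satisfies $G(x,y)$;
\item[(c)] $\ECG$ proves $\varphi$.
\end{enumerate}
A postulate is {\bf free} if $A_\varphi$ is open. The {\bf reach} of a postulate is the function
$$\rho_\varphi(x)=1+\frac{\max_j|x_1f_j(x)|}{\Delta(x)},\qquad\mbox{where }\ \Delta(x)=\max_i|x_1x_i|.$$
\end{Definition}

Here $|pq|$ is the distance from $p$ to $q$. The reach measures how far the solution lies from the data, and it is invariant under similarities. The existence of the circumcenter of three non-collinear points is a typical free postulate. For any postulate $\varphi$, the theory $\PG+\varphi$ lies between $\PG$ and $\ECG$. With classical logic all these theories coincide.

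\begin{Definition}
A postulate $\varphi$ has a {\bf pole} over a Euclidean field $\kappa$ if there is a polynomial arc $c(t)$ with coefficients in $\kappa$ such that, as $t\to0^+$ in the real closure of $\kappa$, the point $c(t)$ lies in $A_\varphi$ and $\rho_\varphi(c(t))\to\infty$.
\end{Definition}

\subsection{Metamathematical results}

\begin{Theorem}[Classification]\label{thm:main}
To each free postulate $\varphi$ one can assign a compact semialgebraic set $S_\varphi$ so that, for free postulates $\varphi$ and $\psi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\PG+\varphi$ proves $\psi$.
\item[(ii)] $\varphi$ has a pole over every Euclidean field over which $\psi$ has one.
\item[(iii)] $S_\varphi$ has a point over every Euclidean field over which $S_\psi$ has one.
\end{enumerate}
Every compact semialgebraic set can serve as $S_\varphi$ for some free postulate $\varphi$.
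\end{Theorem}

Playfair's axiom corresponds to the empty set, and Euclid 5 to the sets that contain a constructible point. Corollary~\ref{cor:polygon} exhibits infinite chains and antichains in between. The other results are these.
\begin{itemize}
\item The models of $\NG$ with the rectangle axiom are the planes $M^2$, where $M$ is a convex additive subgroup of a constructive Euclidean field (Theorem~\ref{thm:rep}).
\item $\PG$ proves a problem if and only if $\ECG$ proves it with a linear bound on the solution (Theorem~\ref{thm:bound}). None of (a), (b), (c) is assumed here.
\item For arbitrary postulates, free or not, implication is equivalent to an inequality between their reaches (Theorem~\ref{thm:reduction}).
\item For open $A_\varphi$, condition (c) holds if and only if $\varphi$ is classically provable and $f$ is continuous and locally integral over the analytic functions (Theorem~\ref{thm:uniform}).
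\end{itemize}
The geometrical theories are intuitionistic, but our reasoning about them is classical.

\subsection{Past work}

The closest work is \cite{beeson}, together with the axiomatization in \cite{tarski}. Both kinds of Kripke model used below, those made of functions and those made from Dehn's plane \cite{dehn}, generalize models in \cite{beeson}. Boutry, Gries, Narboux and Schreck \cite{bgns} sorted 34 parallel postulates into four groups, using intuitionistic logic with decidable equality. Their two strongest groups are those of Playfair and Euclid 5, with none in between. Theorem~\ref{thm:main} remains true if decidable equality is added to $\PG$.

The classical counterpart of Theorem~\ref{thm:rep} is part of Pejas's classification of Hilbert planes \cite{pejas}, which we use. Beeson, Boutry and Narboux \cite{bbn} observed that points proved to exist in classical neutral geometry obey a linear bound. Theorem~\ref{thm:bound} shows that such a bound survives the addition of Playfair's axiom if the logic is intuitionistic, and supplies a converse. Its proof uses the gluing of Kripke models, as in Smory\'nski \cite{smorynski}. Lemma~\ref{lem:arcs} is a version, with control of the field of definition, of the theorem of Paw\l ucki and Ple\'sniak on polynomial cusps \cite{pp}, which likewise rests on Hironaka's work. Lemma~\ref{lem:dehn} borrows the use of maximal ideals from the theory of rings of continuous functions \cite{gj}, and Lemma~\ref{lem:residue} is in the spirit of the Ax--Kochen--Ershov principle.

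\section{Constructive geometry and Euclidean fields}

\subsection{The axioms of geometry}\label{sec:axioms}

The language has variables for points and the relations of equality, strict betweenness $\B$, and segment congruence. By a {\em neutral plane} we mean a classical Hilbert plane with line-circle and circle-circle continuity. The intuitionistic theory $\NG$ has the following axioms.
\begin{itemize}
\item Atomic formulas are stable ($\neg\neg\alpha\rightarrow\alpha$), and two distinct points exist.
\item Every negative sentence true in all neutral planes.
\item A non-null segment can be extended by any segment.
\item Inner Pasch, for nondegenerate triangles.
\item Line-circle continuity, and circle-circle continuity for distinct centers, with ``inside'' and ``outside'' read non-strictly.
\end{itemize}
In \cite{tarski} the negative theorems are obtained from finitely many axioms by the double-negation interpretation. Taking them all as axioms saves us from choosing a list.

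Playfair's axiom is a negative sentence. So is the {\em rectangle axiom}, which says that a quadrilateral with three right angles has a fourth. Let $\NR$ be $\NG$ with the rectangle axiom. We use the points-only form of Euclid 5 from \cite{beeson}: if $t$ is the midpoint of both $pq$ and $rs$, the points $p,q,s$ are not collinear, and $\B(q,a,r)$, then some $y$ satisfies $\B(p,a,y)$ and $\B(s,q,y)$. Euclid 5 implies its own negative translation, so the second group of axioms gives $\NR\subseteq\PG\subseteq\ECG$.

\begin{Lemma}\label{lem:verify}
$\NR$ proves every negative universal sentence that holds in all planes over Euclidean fields.
\end{Lemma}

\begin{Proof}
A Hilbert plane satisfying the rectangle axiom embeds in the Cartesian plane over a Pythagorean ordered field (\cite{pejas}; see \cite[\S43]{hartshorne}), and that field extends to a Euclidean one. So the implication from the rectangle axiom to the given sentence is true in all neutral planes. It is negative, and hence an axiom of $\NG$.
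\end{Proof}

\subsection{Euclidean fields with a convex subgroup}

Let $\EF$ be the intuitionistic theory of Euclidean fields of \cite{beeson}. It describes a commutative ring $F$ with $0\ne1$, in which equality and positivity are stable. Sums and products of positive elements are positive. The elements $x$ and $-x$ are not both positive, and if neither is then $x=0$. Every $x\neq0$ has an inverse, and every $x\ge0$ has a square root $\sqrt x$, which we require to be nonnegative. Here $x\ge0$ means $\neg\,x<0$. From $|x|=\sqrt{x^2}$ we get $\max$ and $\min$.

The theory $\EFM$ adds a predicate $M$, not assumed stable, for an additive subgroup that contains $1$ and is {\em convex}: if $|x|\le|y|$ and $y\in M$, then $x\in M$. The theory $\PF$ adds to $\EFM$ the axiom
$$\forall z\,\neg\neg\,(z\in M).$$
For a geometrical formula $\theta$, let $\theta^F$ and $\theta^M$ be its interpretations in $F^2$ and $M^2$ by analytic geometry. When $\sigma$ is stable, $z\in M\rightarrow\sigma$ is equivalent to $\neg\neg(z\in M)\rightarrow\sigma$. Induction on formulas therefore gives
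\begin{equation}\label{eq:absolute}
\PF\vdash\theta^M\leftrightarrow\theta^F\qquad\mbox{for negative }\theta.
\end{equation}

\subsection{Uniform functions}

A {\em term} is built from variables and rational numbers by ring operations, inverses and square roots. It is {\em uniform} on a semialgebraic set $S$ if at every real point of $S$ all its denominators are nonzero and all its radicands are nonnegative. The functions given by such terms form a ring $\U(S)$ of continuous semialgebraic functions. A {\em uniform map} is a tuple of them. This is the algebraic form of a ruler-and-compass construction without case distinctions.

\begin{Lemma}[Transfer]\label{lem:transfer}
(i) $\EF$ proves every negative sentence true in all Euclidean fields.

(ii) Let $S,S'$ be semialgebraic, and let $u$ be a uniform map on $S$ with $(x,u(x))\in S'$ for all real $x\in S$. Then $\EF$ proves that for $x\in S$ the value $u(x)$ exists and $(x,u(x))\in S'$. In particular this holds over every Euclidean field.
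\end{Lemma}

\begin{Proof}
Ad (i): each axiom of $\EF$ implies its negative translation, so the G\"odel--Gentzen theorem \cite{tvd} applies.

Ad (ii): introduce a variable for each subterm. Consider the assertion that, when $x\in S$ and the earlier variables satisfy their defining conditions, the next denominator is nonzero, or the next radicand is nonnegative, or the result lies in $S'$. This is a universal sentence true in $\R$. By Tarski's theorem it is true in all ordered fields. Now apply (i) and the two existence axioms alternately.
\end{Proof}

We shall use the {\em finiteness theorem} \cite{delzell}: every open semialgebraic set $U$ is a finite union of sets $\{p_{i1}>0,\dots,p_{ir}>0\}$, where the $p_{ij}$ are polynomials over $\Q$. The function
$$g=\max(0,\max_i\min_jp_{ij})$$
is then uniform everywhere, positive on $U$, and zero off $U$. We call it a {\em gauge} of $U$.

\section{Geometrization of arithmetic without Euclid 5}

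Without Euclid 5, the product of two lengths may be longer than any segment of the plane. We therefore multiply lengths only by bounded ratios, and build the field from formal fractions.

We work in $\NR$. Fix distinct points $0$ and $1$, and call their line the {\em axis}. Every construction step below, and the order on the axis, is specified by a quantifier-free condition. The claim that the constructed points stand in some quantifier-free relation is thus a universal sentence, and by Lemma~\ref{lem:verify} it may be checked by classical analytic geometry. Only the existence of the points needs a constructive proof.

\subsection{Operations on a line, and coordinates}

\begin{Lemma}\label{lem:ops}
The following can be constructed in $\NR$. Here $p,q$ are arbitrary points, and the other letters denote points of the axis.
\begin{enumerate}
\item[(i)] The length $|pq|$, as a point of the axis, and $x+y$ and $x-y$.
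\item[(ii)] The fourth proportional $x(a:b)=xa/b$, when $b>0$ and $|a|\le b$.
\item[(iii)] The mean proportional $\sqrt{xe}$, when $0\le x<e$.
\item[(iv)] The point with coordinates $(x,y)$, and the coordinates of $p$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Ad (i): extend the segment from $1$ to $0$ by its own length to get $-1$. Extend the segment from $-1$ to $0$ by $pq$ to get $|pq|$, and put $|x|=|0x|$. Extending the segments from $0$ to $\pm1$ by $0x$ gives $b^\pm=\pm(1+|x|)$, and $b^-<x<b^+$. For $h\ge0$, extend the non-null segments $b^-x$ and $b^+x$ by $0h$. This gives $x+h$ and $x-h$. For general $y$ put $h=y+|y|\ge0$. Then $x\pm y=(x\pm h)\mp|y|$.

Circles with centers $u<v$ on the axis and radii $r,r'$ now meet whenever $|r-r'|\le v-u\le r+r'$. Indeed, the points $u\pm r$ witness the hypothesis of circle-circle continuity.

Ad (ii): suppose first that $x\ge0$ and $0<a<2b$. Find a point $q$ at distance $b$ from $0$ and at distance $a$ from the point $b$. By two extensions, find $q'$ on the ray $0q$ at distance $x$ from $0$. The distance from $q'$ to the point $x$ is $xa/b$. For $|a|\le b$, use the identity
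$$x\,\frac ab=2x\,\frac{a+2b}{2b}-2x.$$
For general $x$, write $x=(x+|x|)-|x|$. In particular we can halve, since $x/2=x(1:2)$.

Ad (iii): the circles of radius $e+x$ about the distinct centers $\pm(e-x)$ meet at distance $2\sqrt{xe}$ from $0$.

Ad (iv): fix a common point of the circles of radius $2$ about $\pm1$. It determines the positive $y$-axis. Applying (i) on that line, we lay off $y+|y|$ and subtract $|y|$ to obtain $(0,y)$. Put $r=|x|+1$. Reflect $(0,y)$ in $(r,0)$, and reflect the result $(2r,-y)$ in $(r+x/2,0)$. Each reflection extends a non-null segment, and the outcome is $(x,y)$.

Conversely, let $u$ and $v$ be the distances from $p$ to $(-1,0)$ and $(1,0)$. Then $|u-v|\le2$, and the first coordinate of $p$ is $(u+v)\big((u-v):4\big)$. The second is obtained in the same way from $(0,\mp1)$.
\end{Proof}

\begin{Remark}
The facts used in (i) hold in all neutral planes, so (i) is valid in $\NG$. Applying $x\mapsto0-x$ on the uniform perpendicular of \cite{beeson}, with origin at its foot, reflects a point in a line without cases. Two such reflections give reflection in a point. This answers the question in \cite{beeson} whether uniform reflection is possible in neutral geometry.
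\end{Remark}

\subsection{The representation theorem}

\begin{Theorem}[Representation]\label{thm:rep}
In $\NR$ one can define a model $(F,M)$ of $\EFM$ and an isomorphism of the plane with $M^2$. Conversely, $\EFM$ proves that $M^2$ satisfies $\NR$. Over $\EFM$, Playfair's axiom for $M^2$ is equivalent to $\forall z\,\neg\neg(z\in M)$, and Euclid 5 is equivalent to $M=F$. Consequently, for every geometrical sentence $\theta$,
$$\PG\vdash\theta\ \Longleftrightarrow\ \PF\vdash\theta^M,\qquad\quad
\ECG\vdash\theta\ \Longleftrightarrow\ \EF\vdash\theta^F.$$
\end{Theorem}

\begin{Remark}
The case $M=F$ is the representation theorem of \cite{beeson}. The hypothesis cannot be weakened further, since every $M^2$ satisfies the rectangle axiom.
\end{Remark}

\begin{Proof}
Let $F$ consist of the formal fractions $x/d$, with $x,d$ on the axis and $d>0$. Call $x/d$ positive if $x>0$. Given $x/d$ and $y/e$, put $s=d+e+|y|$ and write $u*v$ for $u(v:s)$. Declare the two fractions equal if $x*e=y*d$, and define
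$$\frac xd\pm\frac ye=\frac{x*e\pm y*d}{d*e},\qquad\frac xd\cdot\frac ye=\frac{x*y}{d*e}.$$
For $x\ne0$ the inverse of $x/d$ is $d(x:|x|)/|x|$. For $x\ge0$ its square root is $\sqrt{xg}/\sqrt{dg}$, where $g=x+2d$. With these witnesses supplied, the axioms of $\EF$ and of equality follow from Lemma~\ref{lem:verify}.

Let $M$ consist of the fractions equal to some $x/1$. It is a subgroup containing $1$. For convexity suppose $|x/d|\le c/1$, where we may assume $c\ge1$. Then $a=x(1:c)$ satisfies $|a|\le d$, and $x/d=c(a:d)/1$. By Lemmas~\ref{lem:ops}(iv) and \ref{lem:verify}, taking coordinates is an isomorphism of the plane with $M^2$.

Now argue in $\EFM$. The points required by the existence axioms of $\NG$ are given by the usual formulas of analytic geometry. These are uniform, because they divide only by powers of a distance between distinct points or, for Pasch, by a nonzero determinant. So the points exist in $F^2$ by Lemma~\ref{lem:transfer}. Each lies on a given segment or circle, and hence in $M^2$ by convexity. Classically, $M^2$ is a neutral plane with the rectangle axiom, so the negative axioms are classical theorems of $\EFM$. The negative translation of such a proof is valid in $\EFM$. It replaces $M$ by $\neg\neg M$, which leaves the meaning of $\theta^M$ unchanged for negative $\theta$.

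Given $z\in F$, put $w=|z|+1$ and $\lambda=w/(1+w)$. The points
$$p=(0,1),\quad q=(0,0),\quad r=(1,1),\quad s=(-1,0),\quad t=(0,\tfrac12),\quad a=(\lambda,\lambda)$$
lie in $M^2$ and satisfy the hypothesis of Euclid 5. In $F^2$, the line $pa$ meets $sq$ exactly at $(w,0)$. So Euclid 5 gives $z\in M$. If $z\notin M$, then $pa$ and $pr$ are distinct parallels to $sq$ in $M^2$. So Playfair's axiom gives $\neg\neg(z\in M)$. Conversely, both axioms hold in $F^2$, by Cramer's rule and Lemma~\ref{lem:transfer}, and Playfair's axiom passes to $M^2$ by (\ref{eq:absolute}).
\end{Proof}

\section{What Playfair's axiom proves}

\subsection{Gluing Kripke models}

We use the soundness and completeness of Kripke semantics \cite{tvd}. As equality is not assumed decidable, transition maps need not be injective.

Take a nonempty family of rooted Kripke models of $\EF$, with rings $F_i$ at their roots. Let $F_0$ be a subring of $\prod F_i$. Assume that $F_0$ contains $1/z$ whenever $z\in F_0$ and every root forces $z_i\ne0$, and contains $\sqrt z$ whenever $z\in F_0$ and every root forces $z_i\ge0$. Let $M_0$ be an additive subgroup of $F_0$ that contains $1$ and is convex for the coordinatewise order.

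The {\em glued model} has a new root below all the old ones, carrying $F_0$, with the projections as transition maps. At the new root, equality and positivity are coordinatewise and $M=M_0$. At all other nodes, $M$ is the whole ring.

\begin{Lemma}\label{lem:glue}
The glued model satisfies $\PF$. A negative formula not involving $M$ is forced at the new root if and only if it is forced at every old root.
\end{Lemma}

\begin{Proof}
Equality and positivity are stable at the old roots, and hence at the new one. So all negative formulas without $M$ are stable. If such a formula is forced at every old root, its double negation is forced at the new root, and therefore so is the formula. The converse is persistence. This gives the negative axioms of $\EF$. The remaining axioms hold by the assumptions on $F_0$ and $M_0$, and because $M$ is everything above the new root.
\end{Proof}

\subsection{Linear bounds}

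For a problem $\varphi$, let $\varphi^{(n)}$ be the problem obtained by adding to the conclusion the conditions $|x_1y_j|\le n\Delta(x)$, written as negative geometrical formulas.

\begin{Theorem}\label{thm:bound}
Let $\varphi$ be any problem and $\Gamma$ any set of negative sentences. Then $\PG+\Gamma$ proves $\varphi$ if and only if $\ECG+\Gamma$ proves $\varphi^{(n)}$ for some integer $n$.
\end{Theorem}

\begin{Proof}
We translate by Theorem~\ref{thm:rep}. By (\ref{eq:absolute}), it does not matter in $\PF$ whether $\Gamma$, $A$ and $G$ are read in $M^2$ or in $F^2$. If the data lie in $M^2$, then $\Delta(x)\in M$, so a solution of $\varphi^{(n)}$ in $F^2$ lies in $M^2$. This proves sufficiency.

Conversely, suppose that no $\varphi^{(n)}$ is provable in $\ECG+\Gamma$. For each $n$, choose a Kripke model of $\EF+\Gamma^F$ and data $x^n$ at its root, such that the root forces $A(x^n)$ but contains no forced solution of $\varphi^{(n)}$ for these data. After a similarity we may assume $x^n_1=(0,0)$ and $\Delta(x^n)=1$.

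Glue these models, taking for $F_0$ the whole product, and for $M_0$ the sequences bounded in absolute value by a single integer. By Lemma~\ref{lem:glue}, the new root forces $\PF$, $\Gamma$ and $A(x)$, where $x=(x^n)_n$ has its coordinates in $M_0$. If $\PG+\Gamma$ proved $\varphi$, there would be a solution $y=(y^n)_n$ with all coordinates bounded by some integer $m$. Then $y^{2m}$ would solve $\varphi^{(2m)}$ for $x^{2m}$, contrary to our choice.
\end{Proof}

\section{Implications between postulates}

For a nonempty semialgebraic set $S$, we may glue copies of the one-node model $\R$ indexed by $S$, with $F_0=\U(S)$. We call the result a {\em function model} over $S$. Its root forces a tuple $u$ to lie in a semialgebraic set $S'$ exactly when $u$ maps $S$ into $S'$.

\begin{Lemma}\label{lem:reach}
Let $\varphi$ be a postulate.

(i) Its solution $f$ and its reach $\rho_\varphi$ are uniform on $A_\varphi$.

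(ii) In $\PF$, let $O_M=\{z:zM\subseteq M\}$, a convex subring of $F$. Then $\varphi^M$ is equivalent to the statement that $\rho_\varphi(x)\in O_M$ for all $x\in A_\varphi(F)$.
\end{Lemma}

\begin{Proof}
Ad (i): the function model over $A_\varphi$ with $M_0=F_0$ satisfies $\EF$, and hence $\varphi^F$. Apply $\varphi^F$ at the root to the identity map. We obtain a uniform solution, which must be $f$.

Ad (ii): by Lemma~\ref{lem:transfer}, $\EF$ proves that $f(x)$ is the unique solution and that $\rho_\varphi$ is invariant under similarities. Suppose $\rho_\varphi$ takes its values in $O_M$. For data $x$ in $M^2$ we have $|x_1f_j(x)|\le\rho_\varphi(x)\Delta(x)\in M$, so the solution lies in $M^2$.

Conversely, assume $\varphi^M$, and let $x\in A_\varphi(F)$ and $m\in M$. Put $m'=|m|+1$. Translate and rescale $x$ to data $x'$ with $x'_1=(0,0)$ and $\Delta(x')=m'$. These data lie in $M^2$, and hence so does $f(x')$. Therefore
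$$\rho_\varphi(x)\,m'=m'+\max_j|x_1'f_j(x')|\in M,$$
and $\rho_\varphi(x)m\in M$ by convexity.
\end{Proof}

A {\em $\varphi$-bound} on a semialgebraic set $S$ is a function
$$\beta=(2+\rho_\varphi\circ u_1+\dots+\rho_\varphi\circ u_m)^n\qquad(m\ge0,\ n\ge1),$$
where the $u_j:S\to A_\varphi$ are uniform maps. The sum and the product of two $\varphi$-bounds are both dominated by a third.

\begin{Theorem}[Criterion for implication]\label{thm:reduction}
Let $\varphi$ and $\psi$ be postulates. Then $\PG+\varphi$ proves $\psi$ if and only if $\rho_\psi\le\beta$ for some $\varphi$-bound $\beta$ on $A_\psi$.
\end{Theorem}

\begin{Proof}
If $\rho_\psi\le\beta$, then $\EF$ proves this by Lemma~\ref{lem:transfer}. Since $O_M$ is a convex ring, Lemma~\ref{lem:reach}(ii) shows that $\varphi^M$ implies $\psi^M$ in $\PF$.

For the converse, take the function model over $A_\psi$ in which $M_0$ consists of the $h\in\U(A_\psi)$ with $|h|\le\beta$ for some $\varphi$-bound $\beta$. This $M_0$ is a ring. If the root forces $u\in A_\varphi$, then $\rho_\varphi\circ u\in M_0$ by definition. So the model satisfies $\varphi^M$, by Lemma~\ref{lem:reach}(ii). If it also satisfies $\psi^M$, the same lemma applied to the identity map gives $\rho_\psi\in M_0$.
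\end{Proof}

\begin{Corollary}\label{cor:ends}
A postulate $\varphi$ is provable in $\PG$ if and only if $\rho_\varphi$ is bounded. It is equivalent to Euclid 5 over $\PG$ if and only if $\rho_\varphi\circ u$ is unbounded for some uniform curve $u:(0,1]\to A_\varphi$.
\end{Corollary}

\begin{Proof}
The first assertion follows from Theorem~\ref{thm:bound} and Lemma~\ref{lem:transfer}. If $\rho_\varphi\circ u$ is unbounded then, being continuous and semialgebraic, it grows like a negative power of $t$ at $0$. So $1/t\le(2+\rho_\varphi(u(t)))^n$ on $(0,1]$ for some $n$. By Lemma~\ref{lem:reach}(ii), $\varphi^M$ puts all these $1/t$ in $M$, and $M=F$.

For the converse, consider the third proportional: given $o\ne e$ and $o\ne q$, there is $y$ on the ray $oe$ with $|oy|\,|oq|=|oe|^2$. This is a free postulate. Along the curve $o=(0,0)$, $e=(1,0)$, $q=(t,0)$ its reach is $1+1/t$. If $\PG+\varphi$ proves Euclid 5, it proves this postulate. Restrict the $\varphi$-bound given by Theorem~\ref{thm:reduction} to the curve. One of the functions $\rho_\varphi\circ u_j$ must then be unbounded.
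\end{Proof}

\section{The classification of free postulates}

\subsection{Arcs in open sets}

Let $U\subseteq\R^n$ be a bounded open semialgebraic set. Let $L_d(U)$ be the set of polynomial arcs $c:\R\to\R^n$ of degree at most $d$, with coefficients in $[-d,d]$, such that
$${\rm dist}(c(t),\R^n\setminus U)\ge t^d\qquad\mbox{for }0\le t\le1/d.$$
We identify an arc with its vector of coefficients. Then $L_d(U)$ is a compact semialgebraic set, and it increases with $d$. An arc over an ordered field $K$ belongs to it when these conditions hold in the real closure of $K$.

\begin{Lemma}\label{lem:arcs}
There is an integer $d$ such that, for every ordered field $K$, every $x\in U(K)$ equals $c(0)$ for some $c\in L_d(U)(K)$.
\end{Lemma}

\begin{Remark}
What matters is that the coefficients lie in $K$ itself, and not merely in its real closure.
\end{Remark}

\begin{Proof}
By the compactness theorem of first-order logic, it suffices to find $d$ for a given $K$ and $x$. Choose polynomials $p_1,\dots,p_r$ over $\Q$, positive at $x$, with $\{p_1>0,\dots,p_r>0\}\subseteq U$. Let $p$ be their product. Hironaka's theorem \cite{hironaka} gives a smooth variety $X$ over $\Q$ and a proper morphism $\pi:X\to{\mathbb A}^n$, which is an isomorphism over $\{p\ne0\}$, such that $p\circ\pi$ has simple normal crossings.

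Let $O$ be the valuation ring of elements of $K$ bounded by integers. We have $x\in O^n$ and $p(x)\ne0$. So $x$ lifts to $X(K)$, and by properness to a point $\xi\in X(O)$. The image of the closed point of ${\rm Spec}\,O$ has an affine neighborhood ${\rm Spec}\,R$ with \'etale coordinates $z_1,\dots,z_n$ such that
$$p_i\circ\pi=w_i\prod_jz_j^{m_{ij}},\qquad w_i\mbox{ a unit of }R.$$
As $O$ is local, $\xi$ is a homomorphism $R\to O$. Put $m=\max_i\sum_jm_{ij}$, and choose signs $\sigma_j=\pm1$ with $\sigma_jz_j(\xi)\ge0$. By the infinitesimal lifting property of \'etale maps, $\xi$ lifts to a homomorphism $R\to O[t]/(t^{m+1})$ sending $z_j$ to $z_j(\xi)+\sigma_jt$. Let $c(t)\in O[t]^n$ represent the images of the coordinates of $\pi$. Then $c(0)=x$, and
$$p_i(c(t))=W_i(t)\prod_j\big(z_j(\xi)+\sigma_jt\big)^{m_{ij}}+t^{m+1}H_i(t),$$
where $W_i,H_i\in O[t]$ and $W_i(0)=w_i(\xi)$ is a unit of $O$.

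There are positive rationals $\varepsilon$ and $\delta<1$ such that, for $0\le t\le\delta$ in the real closure of $K$, each $W_i(t)$ has constant sign and absolute value at least $2\varepsilon$. If $m_{ij}>0$ then $z_j(\xi)\neq0$, and the factor $z_j(\xi)+\sigma_jt$ has constant sign and absolute value at least $t$. The first summand is positive at $t=0$, so it is at least $2\varepsilon t^m$ throughout. The $H_i$ are bounded by an integer on $[0,1]$. After decreasing $\delta$ we thus have $p_i(c(t))\ge\varepsilon t^m$.

Finally, the $p_i$ have an integer Lipschitz constant on any ball of integer radius about the origin. So for large $d$ and $0<t\le1/d$, they are positive on the ball of radius $t^d$ about $c(t)$. Hence $c\in L_d(U)(K)$ for large $d$.
\end{Proof}

The next lemma is what will let us avoid case distinctions.

\begin{Lemma}\label{lem:cover}
Let $K$ be a Euclidean field and $x\in U(K)$. There is a uniform map $r:\R^N\to U$, defined on all of $\R^N$, such that $x=r(w)$ for some $w\in K^N$.
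\end{Lemma}

\begin{Proof}
Take $d$ and $c$ from Lemma~\ref{lem:arcs}, and put $\delta=1/d$. The coordinates of $c(\delta)$ are bounded by an integer, so some rational point $b$ lies at distance less than $\delta^d$ from $c(\delta)$. In particular $b\in U$. For an arbitrary arc $a$ of degree at most $d$, and $0\le s\le1$, put
$$\gamma(a,s)=(1-s_1)\,b+s_1\,a\big(\delta(1-s_2)\big),$$
where $s_1=\min(1,2s)$ and $s_2=\max(0,2s-1)$. This path goes straight from $b$ to $a(\delta)$, and then along $a$ to $a(0)$. The set $W$ of those $a$ for which the whole path lies in $U$ is open and semialgebraic, and $c\in W(K)$. Let $g$ be a gauge of $W$, and define
$$r(a,\lambda)=\gamma\big(a,\min(1,|\lambda|g(a))\big).$$
If $a\in W$, this point lies in $U$ by the definition of $W$. If $a\notin W$, it equals $b$. Lastly, $r(c,1/g(c))=c(0)=x$.
\end{Proof}

\subsection{Dehn models}

Let $K$ be a Euclidean field and $O\ne K$ a convex subring. The {\em Dehn model} $\D(K,O)$ is obtained by gluing the single one-node model $K$, with $F_0=K$ and $M_0=O$. Geometrically it has two nodes, the plane $O^2$ below the plane $K^2$. By Lemma~\ref{lem:reach}(ii), a postulate $\varphi$ holds in $\D(K,O)$ exactly when $\rho_\varphi$ maps $A_\varphi(K)$ into $O$. Since the reach is invariant under scaling, it is enough to test the data in
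$$U_\varphi=A_\varphi\cap(-1,1)^{2k}.$$

\begin{Lemma}[Completeness of Dehn models]\label{lem:dehn}
Let $\varphi$ and $\psi$ be free postulates. Then $\PG+\varphi$ proves $\psi$ if and only if $\psi$ holds in every Dehn model of $\varphi$.
\end{Lemma}

\begin{Remark}
Equality, betweenness and congruence are decidable in Dehn models. So assuming their decidability creates no new implications between free postulates.
\end{Remark}

\begin{Proof}
One direction is soundness. For the other, suppose $\PG+\varphi$ does not prove $\psi$. By Theorem~\ref{thm:reduction}, no $\varphi$-bound on $A_\psi$ dominates $\rho_\psi$. Finitely many $\varphi$-bounds are dominated by a single one, so any finitely many of the functions $\max(0,\beta-\rho_\psi)$ have a common zero. Hence all these functions lie in one maximal ideal of $\U(A_\psi)$. Let $K$ be the quotient by that ideal, and write $\bar h$ for the class of $h$.

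In $\U(A_\psi)$, sums of squares are squares, $1+h^2$ is a unit, $|h|$ is a square, and $(h-|h|)(h+|h|)=0$. It follows that the squares of $K$ are the nonnegative elements of an ordering, so $K$ is Euclidean. The quotient map preserves inverses. It also preserves nonnegative square roots, because $\sqrt h$ is itself a square. So it commutes with composition by uniform functions.

Let $\bar x$ be the class of the identity map. A gauge of $A_\psi$ is a unit and a square in $\U(A_\psi)$. It is therefore positive at $\bar x$, which shows that $\bar x\in A_\psi(K)$. Put
$$O=\{z\in K:|z|\le\bar\beta\mbox{ for some $\varphi$-bound }\beta\}.$$
This is a convex subring. By the choice of the ideal, $\rho_\psi(\bar x)\ge\bar\beta^2>\bar\beta$ for every $\beta$. Thus $O\ne K$, and $\psi$ fails in $\D(K,O)$.

Now let $y\in U_\varphi(K)$. By Lemma~\ref{lem:cover}, $y=r(\bar w)$ for a uniform map $r:\R^N\to U_\varphi$ and some $w\in\U(A_\psi)^N$. Then $u=r\circ w$ is a uniform map from $A_\psi$ to $A_\varphi$, and $\rho_\varphi(y)=\overline{\rho_\varphi\circ u}\in O$. So $\varphi$ holds in $\D(K,O)$.
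\end{Proof}

\subsection{Residue fields}

A convex subring $O\ne K$ is a valuation ring with a nonzero convex maximal ideal $\m$. Its residue field $\kappa=O/\m$ is Euclidean, and the residue map preserves $\le$. By the finiteness theorem, the residue map takes points of a closed semialgebraic set with coordinates in $O$ to points of the same set. Every Euclidean field $\kappa$ occurs as such a residue field: take $K=\bigcup_j\kappa((t^{1/2^j}))$.

\begin{Lemma}\label{lem:residue}
For each free postulate $\varphi$ there is a compact semialgebraic set $S_\varphi$ such that, for every Dehn model $\D(K,O)$ with residue field $\kappa$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ fails in $\D(K,O)$;
\item[(ii)] $S_\varphi(\kappa)$ is nonempty;
\item[(iii)] $\varphi$ has a pole over $\kappa$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Apply Lemma~\ref{lem:arcs} to the bounded open set
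$$U=\{(x,s):x\in U_\varphi,\ 1/\rho_\varphi(x)<s<3\}.$$
Let $S_\varphi$ consist of the arcs $(c(t),s(t))$ in $L_d(U)$ with $s(0)=0$.

Assume (i), and choose $x\in U_\varphi(K)$ with $\rho_\varphi(x)\notin O$. The point $(x,2/\rho_\varphi(x))$ lies in $U(K)$, and its last coordinate lies in $\m$. Take an arc in $L_d(U)(K)$ starting there. Its reduction modulo $\m$ belongs to $S_\varphi(\kappa)$. This proves (ii).

Assume (ii). For an arc in $S_\varphi(\kappa)$ and small $t>0$, we have $c(t)\in A_\varphi$ and $\rho_\varphi(c(t))>1/s(t)$. As $s(t)\to0^+$, this proves (iii).

Assume (iii), and let $c$ be the arc. A semialgebraic function over a real closed field that tends to infinity at $0$ grows like a negative power of $t$. So for some $n$ and all small $t>0$, the point $(c(t),t)$ lies in the open set
$$V=\{(x,t):x\in A_\varphi,\ t\,\rho_\varphi(x)^n>1\}.$$
By the finiteness theorem, it lies for all small $t>0$ in one set $\{p_1>0,\dots,p_r>0\}\subseteq V$. Thus the lowest nonzero coefficient of $p_i(c(t),t)$, say that of $t^{m_i}$, is positive.

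Lift $c$ to an arc $\tilde c$ over $O$. In $p_i(\tilde c(t),t)$ the coefficient of $t^{m_i}$ is a positive unit, and the lower coefficients lie in $\m$. Choose a positive $\varepsilon\in\m$ that bounds all these lower coefficients in absolute value. Put $\tau=\varepsilon^{1/2^j}\in\m$, where $2^j>\max_im_i$. Then $p_i(\tilde c(\tau),\tau)/\tau^{m_i}$ is a positive unit plus an element of $\m$, and so is positive. Hence $(\tilde c(\tau),\tau)\in V(K)$. This gives $\rho_\varphi(\tilde c(\tau))^n>1/\tau\notin O$, which proves (i).
\end{Proof}

\noindent{\em Proof of Theorem~\ref{thm:main}}. The equivalences follow from Lemmas~\ref{lem:dehn} and \ref{lem:residue}, since every Euclidean field is a residue field. It remains to realize a given compact semialgebraic set $S\subseteq\R^n$. Let $g$ be a gauge of its complement, choose an integer $b$ with $|\xi|^2\le b$ on $S$, and put
$$h(\xi)=g(\xi)+\max(0,|\xi|^2-b).$$
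The data of our postulate are points $o,e,q,p_1,\dots,p_n$ with $o\ne e$ and $o\neq q$. From them form
\begin{equation}\label{eq:data}
s=\frac{|oq|}{|oe|},\qquad\xi_i=\frac{(p_i-o)\cdot(e-o)}{|oe|^2}.
\end{equation}
The postulate asserts the existence of $y=o+(e-o)/(h(\xi)+s)$. This relation is semialgebraic and invariant under similarities. So classical segment arithmetic expresses it by a geometrical formula, which may be taken negative. The solution is uniform, so $\ECG$ proves the statement, and it is a free postulate.

If it fails in $\D(K,O)$, then $h(\xi)+s\in\m$ for some data. Then $h(\xi)\in\m$, so $\xi\in O^n$ and the residue of $\xi$ lies in $S(\kappa)$. Conversely, lift a point of $S(\kappa)$ to $\xi\in O^n$, and choose a positive $s\in\m$. The data $o=(0,0)$, $e=(1,0)$, $q=(s,0)$, $p_i=(\xi_i,0)$ have reach outside $O$. So $S$ has the property stated in Lemma~\ref{lem:residue}.\hfill$\square$

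\subsection{Euclid 5 and the regular polygons}

For $n\ge2$, let $\Eu_n$ be Euclid 5 for interior angles $\theta$ and $(n-1)\theta$. Precisely: if $\theta=\angle qpa$ satisfies $0<\theta<\pi/n$, there is a point $y$ on the ray $pa$ with $\angle pqy=(n-1)\theta$.

\begin{Corollary}\label{cor:polygon}
No $\Eu_n$ is provable in $\PG$. Over $\PG$ the following hold.
\begin{enumerate}
\item[(i)] $\Eu_n$ implies $\Eu_m$ if and only if the regular $n$-gon can be constructed with ruler and compass from the regular $m$-gon.
\item[(ii)] $\Eu_n$ is equivalent to Euclid 5 if and only if $n$ is a power of $2$ times a product of distinct Fermat primes.
\item[(iii)] $\Eu_3,\Eu_9,\Eu_{27},\dots$ strictly decrease in strength, and the $\Eu_{p^2}$ for odd primes $p$ are pairwise incomparable.
\end{enumerate}
\end{Corollary}

\begin{Proof}
Let $Q_n$ be the Chebyshev polynomial with $Q_n(\cos\theta)=\sin n\theta/\sin\theta$, and put $\gamma_n=\cos(\pi/n)$. By the law of sines,
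$$|py|=|pq|\,Q_{n-1}(\cos\theta)/Q_n(\cos\theta).$$
The only zero of $Q_n$ in $[\gamma_n,1]$ is $\gamma_n$, and $Q_{n-1}(\gamma_n)=1$. So the solution is uniform, and $\Eu_n$ is a free postulate with unbounded reach. By Corollary~\ref{cor:ends}, $\PG$ does not prove it.

If $\Eu_n$ fails in $\D(K,O)$, then $Q_n(\cos\theta)\in\m$ for some data, and the residue of $\cos\theta$ is $\gamma_n$. Conversely, if $\gamma_n\in\kappa$, then $p=(0,0)$, $q=(1,0)$, $a=(\gamma_n+t,\sqrt{1-\gamma_n^2})$ is a pole over $\kappa$. Thus $\Eu_n$ has a pole over $\kappa$ exactly when $\gamma_n\in\kappa$, and (i) follows from Theorem~\ref{thm:main}.

For $n=2$ this arc is a uniform curve, so $\Eu_2$ is equivalent to Euclid 5 by Corollary~\ref{cor:ends}. Hence $\Eu_n$ is equivalent to Euclid 5 exactly when $\gamma_n$ is constructible, and (ii) is the Gauss--Wantzel theorem.

For (iii), recall that a number constructible over a field has degree a power of $2$ over it. For $j\geq1$, the field $\Q(\gamma_{3^{j+1}})$ is an extension of $\Q(\gamma_{3^j})$ of degree $3$. For distinct odd primes $p,q$, the number $\gamma_{p^2}$ has degree $p(p-1)/2$ over $\Q(\gamma_{q^2})$.
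\end{Proof}

\subsection{Postulates that are not free}

Freeness cannot be dropped from Lemma~\ref{lem:dehn}. Use the data (\ref{eq:data}) with $n=2$, and the conclusion $y=o+(e-o)/s$. Give $\varphi$ the extra hypothesis $(\xi_1^3-2)(\xi_1^3-3)=0$, and give $\psi$ the extra hypothesis $(\xi_1^3-2)(\xi_2^3-3)=0$. Each fails in $\D(K,O)$ exactly when $K$ contains $\sqrt[3]2$ or $\sqrt[3]3$. Each also has a pole over exactly the Euclidean fields that contain one of these numbers.

Nevertheless there is no uniform map $A_\psi\to A_\varphi$. Restrict such a map to the data $o=(0,0)$, $e=q=(1,0)$, $p_i=(\xi_i,0)$. These form two crossing lines, so the value of $\xi_1$ at the image is constant, equal to $\sqrt[3]2$ or $\sqrt[3]3$. Evaluating at $\xi=(\sqrt[3]2,0)$ and at $\xi=(0,\sqrt[3]3)$ shows that this constant is constructible from each of the two cube roots, which is impossible. So all $\varphi$-bounds on $A_\psi$ are constant, and by Theorem~\ref{thm:reduction}, $\PG+\varphi$ does not prove $\psi$.

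\section{Which classical constructions are uniform?}

Condition (c) of Definition~\ref{def:postulate} refers to intuitionistic provability. For free data we can replace it by conditions on the solution.

\begin{Theorem}\label{thm:uniform}
Let $\varphi$ be a problem satisfying (a) and (b), with $A=A_\varphi$ open. Then $\ECG$ proves $\varphi$ if and only if
\begin{enumerate}
\item[(i)] $\varphi$ holds classically over every Euclidean field,
\item[(ii)] the solution $f$ is continuous, and
\item[(iii)] near each point of $A$, each coordinate of $f$ satisfies a monic polynomial equation with real analytic coefficients.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Continuity alone is not enough. In complex notation, with $0$ and $1$ given, the map $z\mapsto z^2/|z|$, extended by $0\mapsto0$, is continuous and classically constructible. The square of its real part is $(x^2-y^2)^2/(x^2+y^2)$. This quotient is not analytic at the origin, so it is not integral over the integrally closed ring of analytic germs.
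\end{Remark}

\begin{Proof}
If $\ECG$ proves $\varphi$, then (i) is clear and $f$ is uniform by Lemma~\ref{lem:reach}. The continuous germs at a point $a$ that are integral over the analytic germs form a ring closed under nonnegative square roots. Let $h$ be such a germ with $h(a)\ne0$. Weierstrass preparation at $(a,h(a))$ gives a monic equation $W(x,h(x))=0$ with $W(a,Y)=(Y-h(a))^d$. Its constant term is a unit, so $1/h$ is integral too. Induction on terms now gives (ii) and (iii).

For the converse, by Lemma~\ref{lem:transfer} it suffices to prove that each coordinate of the solution, which we again call $f$, belongs to $\U(A)$. Let $g$ be a gauge of $A$, and put $\omega=2+|x|^2+1/g\in\U(A)$. The sets $\{\omega\le T\}$ are compact, and semialgebraic functions of $T$ grow at most polynomially \cite[\S2.6]{bcr}. Hence a continuous semialgebraic function on a relatively closed subset of $A$ is bounded by a power of $\omega$.

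\smallskip
{\em Step 1. There are $h_1,\dots,h_m\in\U(A)$ such that at each point of $A$, $f$ equals one of them.} Suppose not. Then the open sets $\{f\ne h\}$, for $h\in\U(A)$, together with the dense open subsets of $A$, belong to an ultrafilter ${\mathcal U}$ on $A$. Regard functions on $A$ as elements of the ultrapower of $\R$ by ${\mathcal U}$. The coordinates $x$ are algebraically independent there. By (i) and uniqueness, $f$ lies in a tower of quadratic extensions of $\Q(x)$ inside the ultrapower.

Every element of this tower that is integral over $\Q[x]$ is represented by a uniform function. At the bottom this holds because $\Q[x]$ is integrally closed. At the next level, such an element has integral trace $\tau$ and norm $\nu$ in the preceding field, and it equals one of $(\tau\pm\sqrt{|\tau^2-4\nu|})/2$.

Let $\Lambda$ be the integral closure of $\Q[x]$ in $\Q(x,f)$. It is finite over $\Q[x]$. Choose uniform representatives for finitely many generators of $\Lambda$. Let $c_1,\dots,c_s$ be nonzero generators of the ideal $\{c\in\Lambda:cf\in\Lambda\}$, and put $e_i=c_if$. Writing the $c_i$ and $e_i$ as polynomials in the generators makes them uniform functions too. The finitely many defining relations of $\Lambda$, and the equations $e_i=c_if$, hold on a relatively closed semialgebraic set in ${\mathcal U}$. Its interior $A'$ also belongs to ${\mathcal U}$. We claim that $c=\sum c_i^2$ does not vanish at any point $a\in A$ in the closure of $A'$.

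Take a second ultrafilter, containing $A'$, the neighborhoods of $a$, and the dense open sets. The ring $H$ of analytic germs at $a$ embeds in the resulting ultrapower. So does $\Lambda$, since its relations hold on $A'$ and it is a domain integral over $\Q[x]$. Let $\Sigma$ be the ring they generate. The homomorphism $\Q[x]\to H$ is regular, that is, flat with geometrically regular fibers. Regularity is preserved by finite base change, and normality ascends along regular homomorphisms \cite[\S32]{matsumura}. So $\Lambda\otimes_{\Q[x]}H$ is a finite product of normal domains. It is finite over $H$, and $\Sigma$ is its quotient by a prime lying over $0\subset H$, which is therefore minimal. Thus $\Sigma$ is one of the factors. In particular $\Sigma$ is normal, and flat over $\Lambda$.

By (iii), $f=e_1/c_1$ is integral over $\Sigma$, so $e_1\in c_1\Sigma$. Flatness gives
$$\Sigma=(c_1\Sigma:e_1)=(c_1\Lambda:e_1)\Sigma=(c_1,\dots,c_s)\Sigma.$$
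Every element of $\Sigma$ is represented by a function continuous at $a$, and the second ultrafilter converges to $a$. So the $c_i$ do not all vanish at $a$, as claimed.

It follows that $c\ge\omega^{-n}$ on $A'$ for some $n$. On $A'$, therefore, $f$ equals the uniform function $(\sum c_ie_i)/\max(c,\omega^{-n})$. This contradicts the choice of ${\mathcal U}$.

\smallskip
{\em Step 2. The pieces can be joined.} Let $g_j$ be a gauge of the open set $\{x\in A:f(x)\ne h_j(x)\}$. On $A$, the function $f-h_j$ vanishes wherever $g_j$ does. By \L ojasiewicz's theorem \cite[Theorem 2.6.6]{bcr}, some power of $f-h_j$ is then $g_j$ times a continuous semialgebraic function on $A$. So there are $n$ and a power $N$ of $2$ such that $|f-h_j|^N\le\omega^ng_j$ for all $j$. We conclude that
$$f=\min_j\big(h_j+(\omega^ng_j)^{1/N}\big).$$
Indeed, every entry is at least $f$, and at each point some entry equals $f$ by Step 1. The right side is uniform.
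\end{Proof}

\section{Conclusion}

Our results can be summarized as follows.
\begin{itemize}
\item Constructive coordinates need only the rectangle axiom. Euclid 5 says that the plane $M^2$ fills $F^2$, and Playfair's axiom says that each point of $F^2$ is not not in $M^2$.
\item Playfair's axiom proves exactly those problems that Euclid 5 proves with a linear bound.
\item One postulate implies another exactly when its reach, composed with uniform constructions, polynomially dominates the reach of the other.
\item Free postulates are classified by the Euclidean fields over which they have poles. Playfair's axiom and Euclid 5 are the two ends of an infinite partial order, which is the order of relative solvability by ruler and compass among compact semialgebraic conditions.
\end{itemize}

\end{document}
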